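# Elastoplastic porous rocks at large strains: existence and energy conservation by a single time discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the existence theorem of Roubíček and Stefanelli for damageable elastoplastic porous continua with inertia, water flow and heat transfer. It covers dimensions two and three, the regularity of the internal variables, and energy conservation at every time. One time discretization replaces the Galerkin method and the subsequent removal of a regularization. One energy comparison gives the strong convergence of all dissipated rates. The energy balance rests on an $L^4$ bound for time increments of the strain, which is Ladyzhenskaya's inequality in the plane and a consequence of linear dispersion in space.

## 1. Introduction

A seismic fault accumulates large slips in a thin zone of damaged, wet rock, and a rupture turns stored energy into waves and heat. Roubíček and Stefanelli [14] describe these processes by a continuum model coupling

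- inertia and finite-strain viscoplasticity in a second-grade material,
- damage, healing and evolving porosity,
- water transport of viscous Cahn–Hilliard type,
- heat conduction, with the dissipated power as source.

Their main result [14, Theorem 3.2] states that weak solutions exist and conserve energy. Their proof regularizes the heat source and the constraint on the water content, solves a differential-algebraic Galerkin system, and takes two successive limits. In each limit, strong convergence is established separately for the plastic rate, for damage and porosity, and for the water flow. The plastic part and the $L^1$ temperature estimates are quoted from [15].

The present proof differs in three respects.

(i) *There is one approximation and one limit.* We discretize in time and replace the derivative of the stored energy by its mean along the step. The mechanical step is then a minimization, and it satisfies the energy inequality with no error term. The lack of semiconvexity, which led [14] to avoid time discretization, plays no role.

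(ii) *There is one strong-convergence argument.* All internal variables obey a single inclusion in $L^2$. Comparing the discrete energy inequality with the energy equality of the limit gives the convergence of all rates at once.

(iii) *The energy equality is derived from the weak formulation.* This also settles two steps that do not follow from the estimates in [14]. The proof of [14, Proposition 4.4] uses the mechanical energy balance, although the velocity is not an admissible test function. The proof of [14, Proposition 4.2] uses strong $L^2$ convergence of forces cubic in the strain, although $H^1\subset L^6$ is not compact in three dimensions.

In two dimensions the proof is complete at the end of Section 4. In three dimensions one inequality, Lemma 4.4, needs a further argument. That argument uses a deep linear result not used in [14], the Strichartz estimate of Blair, Smith and Sogge [2], and serves only to settle the two steps in (iii). No result of [14] or [15] is used.

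Most ingredients have a history. The mean-value discrete gradient goes back to [11]; see [10] for its solvability in finite dimensions. Stepwise minimization in elastodynamics is studied in [6]. Identifying limits by an energy comparison is classical for doubly nonlinear equations [8]. Testing by a symmetric difference with frozen ends is due to Koch and Lasiecka [13], and our cubic remainder is analogous to that in [9]. The determinant bound is the argument of Healey and Krömer [12], and the temperature bound is that of Boccardo and Gallouët [3]. Transferring Strichartz estimates by means of smoothing bounds follows [17, 5].

Section 2 recalls the model and Section 3 states the theorem. Section 4 proves it, Section 5 supplies the three-dimensional inequality, and Section 6 comments on the hypotheses.

## 2. Thermodynamical modeling

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Put $I=[0,T]$, $Q=I\times\Omega$ and $\Sigma=I\times\Gamma$. The unknowns are the deformation $y$, the chemical potential $\mu$, the temperature $\theta$, and
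$$z=(\Pi,\alpha,\phi,\zeta)\in\mathbb R^{d\times d}\times\mathbb R^3,$$
which collects plastic strain, damage, porosity and water content. We write $e$ for the unit vector with $z\cdot e=\zeta$.

### 2.1. Mechanical stored energy

For $F=\nabla y$, let $F_{\rm el}=\sigma(\phi)F\Pi^{-1}$, $E_{\rm el}=\frac12(F_{\rm el}^\top F_{\rm el}-\mathbb I)$, $I_1=\operatorname{tr}E_{\rm el}$ and $I_2=|E_{\rm el}|^2$. The stored energy density is
$$W(F,z)=\frac{\frac12\lambda I_1^2+GI_2+\frac12m|\beta I_1-\zeta+\phi|^2}{(1+\epsilon I_2)^{1/4}}-\gamma\frac{I_1\sqrt{I_2}}{1+\epsilon I_2}+\varpi(\det\Pi)+\chi(\alpha),$$
where $\lambda,G,m,\gamma$ depend on $(\alpha,\phi)$.

Fix $q>d$ and a relatively open set $\Gamma_{\rm D}\subset\Gamma$, possibly empty. Define
$$\Phi(z)=\int_\Omega\frac{\kappa_1}q|\nabla\Pi|^q+\frac{\kappa_2}2|\nabla\alpha|^2+\frac{\kappa_3}2|\nabla\phi|^2+\frac{\kappa_4}2|\nabla\zeta|^2$$
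if $\Pi\in W^{1,q}$, $\alpha,\phi,\zeta\in H^1$, $0\le\zeta\le1$ and $\Pi=\mathbb I$ on $\Gamma_{\rm D}$. Otherwise let $\Phi(z)=+\infty$. This functional is convex and lower semicontinuous on $L^2(\Omega)$, and $\partial\Phi$ denotes its subdifferential there. The mechanical energy is
$$E=\int_\Omega\Big(\frac\varrho2|\dot y|^2+W(\nabla y,z)\Big)+\frac12\mathfrak a(y,y)+\Phi(z),\qquad \mathfrak a(y,\tilde y)=\int_\Omega\kappa_0\nabla^2y\,\vdots\,\nabla^2\tilde y+\int_\Gamma Ny\cdot\tilde y .$$

### 2.2. Thermodynamical system

For a rate $w=(w_\Pi,w_\alpha,w_\phi,w_\zeta)$, the dissipation potential is
$$D(z,\theta;w)=\mathfrak R(\alpha,\phi,\theta;w_\Pi\Pi^{-1})+\mathfrak D(\alpha,\phi,\theta;w_\alpha,w_\phi)+\tfrac12\tau_{\rm rel}w_\zeta^2 .$$
The mobility is $\mathscr M(z)=\sigma(\phi)^{2-d}\Pi^{-\top}\mathbb M(\alpha,\phi)\Pi^{-1}/\det\Pi$. The conductivity $\mathscr K(z,\theta)$ is obtained from $\mathbb K(\zeta,\theta)$ by the same formula. With $C_{\rm v}(\theta)=\int_0^\theta c_{\rm v}$, and with subscripts on $W$ denoting derivatives, the system reads
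$$\begin{aligned}
&\varrho\ddot y=\operatorname{div}\big(W_F-\kappa_0\operatorname{div}\nabla^2y\big)+g(y), &&\partial_wD(z,\theta;\dot z)+W_z+\partial\Phi(z)\ni\mu e,\\
&\dot\zeta=\operatorname{div}(\mathscr M\nabla\mu), &&\partial_tC_{\rm v}(\theta)=\operatorname{div}(\mathscr K\nabla\theta)+r,
\end{aligned}$$
where
$$r=\partial_wD(z,\theta;\dot z)\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu .$$
The Robin conditions for $y,\mu,\theta$, with coefficients $N,M,K$ and data $y_\flat,\mu_\flat,\theta_\flat$, are contained in the weak formulation below.

## 3. Existence of weak solutions

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, adding a subscript $\Gamma$ for $L^2(\Gamma)$. The norm of $L^s(\Omega)$ is $\|\cdot\|_s$. Target spaces are omitted. We assume the following.

- **(A1)** The constants $\varrho,\kappa_0,\dots,\kappa_4,\tau_{\rm rel},\epsilon,M$ are positive, and $N,K\ge0$.
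- **(A2)** The functions $\lambda,G,m,\gamma,\chi,\sigma$ are $C^1$ and bounded, with bounded derivatives. Moreover $G,m\ge0$, $\lambda\ge-2G/d$ and $\inf\sigma>0$.
- **(A3)** $\varpi\in C^1(0,\infty)$ satisfies $\varpi(a)\ge c_*a^{-b}$ with $c_*>0$ and $b\ge qd/(q-d)$. For $a\le0$, $\varpi(a)=+\infty$.
- **(A4)** $\mathbb M,\mathbb K$ are symmetric, continuous, bounded and uniformly positive definite. The function $c_{\rm v}$ is continuous and bounded, with positive infimum.
- **(A5)** $\mathfrak R,\mathfrak D$ are differentiable in the rates. These derivatives are continuous in all variables and vanish at zero rate. They are strongly monotone and grow at most linearly in the rates, uniformly in $(\alpha,\phi,\theta)$.
- **(A6)** $g$ is bounded and continuous, $y_\flat\in W^{1,1}(I;L^2(\Gamma))$, $\mu_\flat\in L^2(\Sigma)$, and $0\le\theta_\flat\in L^1(\Sigma)$.
- **(A7)** $y_0\in H^2(\Omega)$, $v_0\in L^2(\Omega)$, $0\le\theta_0\in L^1(\Omega)$, $\Phi(z_0)<\infty$ and $\varpi(\det\Pi_0)\in L^1(\Omega)$.

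**Definition 3.1 (Weak solution).** A weak solution consists of
$$\begin{gathered}y\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2),\qquad z\in L^\infty(I;H^1)\cap H^1(I;L^2),\\ \mu\in L^2(I;H^1),\qquad 0\le\theta\in L^1(I;W^{1,1}),\end{gathered}$$
with $\Pi\in L^\infty(I;W^{1,q})$, $\operatorname{ess\,inf}_Q\det\Pi>0$, $y(0)=y_0$ and $z(0)=z_0$. There must be $\eta\in L^2(Q)$ with
$$\partial_wD(z,\theta;\dot z)+W_z(\nabla y,z)+\eta=\mu e,\qquad\eta(t)\in\partial\Phi(z(t))\ \text{ for a.e. }t.\tag{3.1}$$
Finally, for all smooth $\tilde y,\tilde\mu,\tilde\theta$ vanishing at $t=T$,
$$\int_Q\big(W_F:\nabla\tilde y-\varrho\dot y\cdot\dot{\tilde y}\big)+\int_I\mathfrak a(y,\tilde y)=\int_Qg(y)\cdot\tilde y+\int_\Sigma Ny_\flat\cdot\tilde y+\varrho(v_0,\tilde y(0)),\tag{3.2}$$
$$\int_Q\big(\dot\zeta\tilde\mu+\mathscr M\nabla\mu\cdot\nabla\tilde\mu\big)+\int_\Sigma M(\mu-\mu_\flat)\tilde\mu=0,\tag{3.3}$$
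$$\int_Q\big(\mathscr K\nabla\theta\cdot\nabla\tilde\theta-C_{\rm v}(\theta)\dot{\tilde\theta}-r\tilde\theta\big)+\int_\Sigma K(\theta-\theta_\flat)\tilde\theta=\int_\Omega C_{\rm v}(\theta_0)\tilde\theta(0).\tag{3.4}$$

Since $\Phi$ is a sum over the components of $z$, (3.1) splits. Its first three components give the weak flow rules of [14, Definition 3.1], with
$$\eta_\Pi=-\kappa_1\operatorname{div}(|\nabla\Pi|^{q-2}\nabla\Pi),\qquad\eta_\alpha=-\kappa_2\Delta\alpha,\qquad\eta_\phi=-\kappa_3\Delta\phi.\tag{3.5}$$
Its last component gives, for smooth $\tilde\zeta$ with values in $[0,1]$,
$$\int_Q(\tau_{\rm rel}\dot\zeta+W_\zeta-\mu)(\tilde\zeta-\zeta)+\kappa_4\nabla\zeta\cdot\nabla(\tilde\zeta-\zeta)\ge0.$$
This implies the variational inequality of [14], because $W$ is convex in $\zeta$.

As in [14], the work of the boundary load is defined by integration by parts. The total work of the loads is
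$$\mathcal L(t)=\int_0^t(g(y),\dot y)+N\big[(y_\flat,y)_\Gamma\big]_0^t-N\int_0^t(\dot y_\flat,y)_\Gamma .$$

**Theorem 3.2 (Existence of weak solutions).** *Under (A1)–(A7) there is a weak solution. It satisfies*
$$\operatorname{div}(|\nabla\Pi|^{q-2}\nabla\Pi),\ \Delta\alpha,\ \Delta\phi\in L^2(Q).$$
*The functions $y$, $\dot y$ and $\vartheta=C_{\rm v}(\theta)$ are weakly continuous in $H^2$, $L^2$ and $L^1$, respectively, and for every $t\in I$*
$$E(t)+\int_\Omega\vartheta(t)=E(0)+\int_\Omega C_{\rm v}(\theta_0)+\mathcal L(t)+\int_0^t\!\!\int_\Gamma\big(M(\mu_\flat-\mu)\mu+K(\theta_\flat-\theta)\big).\tag{3.6}$$

**Remark 3.3 (Relation to the statement in [14]).** The hypotheses are those of [14, (3.1)], with the conventions used there made explicit. These are the continuity of the constitutive derivatives, the signs of the constants and of $\sigma$, the vanishing of dissipative forces at rest, the regularity of $y_\flat$, and finite initial energy. The linear growth in (A5) follows by convexity from the quadratic bounds of [14]. In (A3) we distinguish the exponents of $\varpi$ and $\nabla\Pi$, which share a letter in [14]. Their relation is the one required by the theorem of [12] invoked there.

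We have also corrected misprints: the factor $\varrho$ before $v_0$, the derivative of $\varpi(\det\Pi)$, the sign of the $\kappa_4$-term in the variational inequality, and the boundary fluxes in (3.6). The form of these fluxes is forced by (3.3) and (3.4). Finally, [14] prescribes $\Pi=\mathbb I$ on part of $\Gamma$ but allows arbitrary test functions. Both readings are covered, since $\Gamma_{\rm D}$ may be empty.

## 4. Convergence of time-discrete approximations

Since $I_1^2\le dI_2$, the $\gamma$-term is bounded and the first term of $W$ is nonnegative. After adding constants we may assume $W\ge\varpi(\det\Pi)$ and $D(z,\theta;0)=0$.

For numbers $R,\delta_0>0$ to be fixed in Proposition 4.2, let
$$\mathcal U=\{\Pi:\ |\Pi|\le R,\ \det\Pi\ge\delta_0\}.$$
Choose a smooth function $0\le\omega\le1$, compactly supported in $\{\det\Pi>0\}$ and equal to $1$ near $\mathcal U$. Replace $W$ by $\omega(\Pi)W+(1-\omega(\Pi))c_*\delta_0^{-b}$. All plastic strains constructed below take values in $\mathcal U$, so the problem is unchanged. The new $W$ is nonnegative and $C^1$ everywhere, and
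$$W\ge c_*\max(\det\Pi,\delta_0)^{-b}\qquad\text{if }|\Pi|\le R.\tag{4.1}$$
For $\Pi\in\mathcal U$, the map $\partial_wD$ has the properties in (A5), and $\mathscr M,\mathscr K$ are bounded and uniformly positive definite.

Write $X=(F,z)$ and $\mathcal T(F,F',z)=W(F',z)-W(F,z)-W_F(F,z):(F'-F)$.

**Lemma 4.1 (Growth of the stored energy).** *We have*
$$|W|+|W_z|\le C(1+|X|^3),\qquad|W_F|\le C(1+|X|^2),\tag{4.2}$$
$$|\mathcal T(F,F',z)-\mathcal T(F',F,z')|\le C|F'-F|^2\big(1+|z|^2+|z'|^2+|F'-F|+|F||z'-z|\big).\tag{4.3}$$

*Proof.* Expand the square in $W$. Apart from a bounded Lipschitz function of $z$, we obtain five terms $c(z)u(FB(z))$, with $B$ bounded and Lipschitz. The polynomial $1+\epsilon I_2$ is comparable to $1+|F_{\rm el}|^4$.

In the two terms with numerators $I_1^2$ and $I_2$, the coefficient $c$ is bounded and Lipschitz, and $|\nabla^ku|\le C_k(1+|F_{\rm el}|)^{3-k}$. In the other three, $|c|+|\nabla c|\le C(1+|z|^2)$ and $\nabla u$ is bounded and Lipschitz. For the $\gamma$-term this holds because $E_{\rm el}\mapsto|E_{\rm el}|\operatorname{tr}E_{\rm el}$ is $C^{1,1}$. This gives (4.2), and also (4.3) for the last three terms.

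For the first two terms, put $Z=F'-F$ and use
$$\mathcal T(F,F',z)=\int_0^1(1-\rho)W_{FF}(F+\rho Z,z)[Z,Z]\,d\rho .$$
Their Hessians at $(F+\rho Z,z)$ and $(F'-\rho Z,z')$ differ by at most $C|Z|+C(1+|F|+|Z|)\min(1,|z'-z|)$. ∎

We now define the scheme. Let $\tau=T/k_*$ with $k_*\in\mathbb N$. Put $y_\flat^k=y_\flat(k\tau)$, and let $\mu_\flat^k,\theta_\flat^k$ be the means of $\mu_\flat$ and $\min(\theta_\flat,1/\tau)$ over the $k$th step. Start from $y_0,v_0,z_0$ and $\vartheta^0=\min(C_{\rm v}(\theta_0),1/\tau)$. Extend $C_{\rm v}^{-1}$ to an odd function and abbreviate
$$\begin{gathered}
v^k=\frac{y^k-y^{k-1}}\tau,\qquad w^k=\frac{z^k-z^{k-1}}\tau,\qquad X^k=(\nabla y^k,z^k),\qquad\theta^k=C_{\rm v}^{-1}(\vartheta^k),\\
\xi^k=\partial_wD(z^{k-1},\theta^{k-1};w^k),\qquad\mathscr M^k=\mathscr M(z^{k-1}),\qquad\mathscr B^k=\frac{\mathscr K(z^{k-1},\theta^{k-1})}{c_{\rm v}(\theta^{k-1})},\\
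r^k=\xi^k\cdot w^k+\mathscr M^k\nabla\mu^k\cdot\nabla\mu^k\ge0 .
\end{gathered}$$
The discrete stress and driving force are the mean values
$$(S^k,f^k)=\int_0^1\nabla W\big(X^{k-1}+\rho(X^k-X^{k-1})\big)\,d\rho.$$
They satisfy the exact chain rule
$$(S^k,f^k)\cdot(X^k-X^{k-1})=W(X^k)-W(X^{k-1}).\tag{4.4}$$
We seek $y^k,z^k,\mu^k,\vartheta^k$ such that, for all $\tilde y\in H^2$ and $\tilde\mu,\tilde\theta\in H^1$,
$$\tfrac\varrho\tau(v^k-v^{k-1},\tilde y)+\mathfrak a(y^k,\tilde y)+(S^k,\nabla\tilde y)=(g(y^{k-1}),\tilde y)+N(y_\flat^k,\tilde y)_\Gamma,\tag{4.5a}$$
$$\xi^k+f^k+\eta^k=\mu^ke,\qquad\eta^k\in\partial\Phi(z^k),\tag{4.5b}$$
$$(w^k\cdot e,\tilde\mu)+(\mathscr M^k\nabla\mu^k,\nabla\tilde\mu)+M(\mu^k-\mu_\flat^k,\tilde\mu)_\Gamma=0,\tag{4.5c}$$
$$\tfrac1\tau(\vartheta^k-\vartheta^{k-1},\tilde\theta)+(\mathscr B^k\nabla\vartheta^k,\nabla\tilde\theta)+K(\theta^k-\theta_\flat^k,\tilde\theta)_\Gamma=(\min(r^k,\tfrac1\tau),\tilde\theta).\tag{4.5d}$$
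Let $E^k$ be the energy of $(y^k,v^k,z^k)$, and set
$$\mathcal L^k=\sum_{j\le k}\Big(\tau(g(y^{j-1}),v^j)-N(y_\flat^j-y_\flat^{j-1},y^{j-1})_\Gamma\Big)+N(y_\flat^k,y^k)_\Gamma-N(y_\flat^0,y^0)_\Gamma .$$

**Proposition 4.2 (Discrete solution and a priori estimates).** *There are $R,\delta_0,C$ independent of $\tau$ such that (4.5) is solvable for all $k\le k_*$, with $\Pi^k\in\mathcal U$, $\vartheta^k\ge0$ and*
$$E^k+\tau\sum_{j\le k}\Big(\int_\Omega r^j+M(\mu^j-\mu_\flat^j,\mu^j)_\Gamma\Big)\le E(0)+\mathcal L^k,\tag{4.6}$$
$$\begin{gathered}\|y^k\|_{H^2}+\|v^k\|+\|z^k\|_{H^1}+\|\Pi^k\|_{W^{1,q}}+\|S^k\|+\|f^k\|\le C,\\
\tau\sum_k\big(\|w^k\|^2+\|\xi^k\|^2+\|\eta^k\|^2+\|\mu^k\|_{H^1}^2\big)\le C.\end{gathered}\tag{4.7}$$

*Proof.* We argue by induction, assuming that $\Pi^0,\dots,\Pi^{k-1}$ take values in $\mathcal U$.

*Solvability.* With $Z=X-X^{k-1}$, define
$$\mathcal G(X)=\int_0^1\frac{W(X^{k-1}+\rho Z)-W(X^{k-1})}\rho\,d\rho .$$
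Then $\nabla\mathcal G(X)=\int_0^1\nabla W(X^{k-1}+\rho Z)\,d\rho$. By (4.2), $\int_\Omega\mathcal G$ is $C^1$ on $L^4$, hence weakly sequentially continuous on $H^1$. Use (4.2) for $\rho<(1+|Z|)^{-1}$ and $W\ge0$ for larger $\rho$. This gives $\mathcal G\ge-C(1+|X^{k-1}|^3)|Z|$, where the coefficient lies in $L^2(\Omega)$.

Next define
$$\mathcal H(w)=\max_{\mu\in H^1}\Big(-(w\cdot e,\mu)-\tfrac12(\mathscr M^k\nabla\mu,\nabla\mu)-\tfrac M2\|\mu-\mu_\flat^k\|_\Gamma^2\Big).$$
This is a convex quadratic functional on $L^2$, bounded below. Its gradient is $-\mu e$, where the maximizer $\mu$ solves (4.5c). With $w=(z-z^{k-1})/\tau$, consider
$$\begin{aligned}(y,z)\mapsto{}&\frac\varrho{2\tau^2}\|y-y^{k-1}-\tau v^{k-1}\|^2+\frac12\mathfrak a(y,y)-(g(y^{k-1}),y)-N(y_\flat^k,y)_\Gamma\\&+\Phi(z)+\tau\mathcal H(w)+\int_\Omega\big(\tau D(z^{k-1},\theta^{k-1};w)+\mathcal G(\nabla y,z)\big).\end{aligned}$$
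This functional is coercive and weakly lower semicontinuous on $H^2\times H^1$. A minimizer solves (4.5a–c), since $\xi^k,f^k,\mu^k\in L^2$. Equation (4.5d) is then a strongly monotone Lipschitz equation in $H^1$, so it has a solution. Testing it by $\min(\vartheta^k,0)$ shows $\vartheta^k\ge0$.

*Energy inequality.* Test (4.5a–c) by $\tau v^k,\tau w^k,\tau\mu^k$ and add. Use (4.4) and the convexity of the other parts of the energy. Summation gives (4.6).

All parts of $E^j$ are nonnegative, so $|\mathcal L^k|\le C(1+\max_{j\le k}E^j)^{1/2}$. Consequently
$$\max_{j\le k}E^j+\tau\sum_{j\le k}\Big(\int_\Omega r^j+\frac M2\|\mu^j\|_\Gamma^2\Big)\le C_0,\tag{4.8}$$
where $C_0$ depends on the data but not on $R,\delta_0,\tau$.

*Choice of $R$.* Write $\Pi^j=\Pi^{j-1}+\tau P^j\Pi^{j-1}$. By (A5) and (4.8), both $\tau\sum\|P^j\|^2$ and $\|\nabla\Pi^j\|_q$ are bounded in terms of $C_0$. Since $q>d$, we get $\|\Pi^{j-1}\|_\infty\le C(1+\|\Pi^{j-1}\|)$, and hence
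$$1+\|\Pi^j\|\le(1+C\tau\|P^j\|)(1+\|\Pi^{j-1}\|).$$
Iterating gives $\|\Pi^j\|_{W^{1,q}}+\|\Pi^j\|_\infty\le R$ for $0\le j\le k$, with $R$ depending only on the data. This fixes $R$.

*Choice of $\delta_0$.* The function $\det\Pi^k$ is Hölder continuous with exponent $1-d/q$ and some constant $C_R$. If $\det\Pi^k(x_0)\le\delta_0$ at some $x_0\in\overline\Omega$, then (4.1) and (4.8) give
$$C_0\ge c_*\int_\Omega\big(\delta_0+C_R|x-x_0|^{1-d/q}\big)^{-b}dx .$$
Since $b(1-d/q)\ge d$, the right-hand side tends to infinity as $\delta_0\to0$, uniformly in $x_0$. Fix $\delta_0$ so small that the inequality is impossible. Then $\Pi^k$ takes values in $\mathcal U$. The same argument with the original $W$ applies to $\Pi_0$ and starts the induction.

Finally, (4.7) follows from (4.8), (4.2) and $H^1\subset L^6$. The bound for $\eta^k$ is read off from (4.5b). ∎

For a sequence $u^k$, let $u_\tau$ be its piecewise affine interpolant. Let $\overline u_\tau$ and $\underline u_\tau$ equal $u^k$ and $u^{k-1}$, respectively, on the $k$th step.

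**Lemma 4.3 (Estimates for temperature).** *The family $\overline\vartheta_\tau$ is bounded in $L^\infty(I;L^1)\cap L^{11/10}(I;W^{1,11/10})$. It is relatively compact in $L^1(Q)$, and its traces are relatively compact in $L^1(\Sigma)$.*

*Proof.* Let $\varphi:[0,\infty)\to[0,1]$ be nondecreasing and Lipschitz, and let $\hat\varphi$ be its primitive vanishing at $0$. Testing (4.5d) by $\varphi(\vartheta^k)$ gives
$$\int_\Omega\hat\varphi(\vartheta^k)+c\int_0^{k\tau}\!\!\int_\Omega\varphi'(\overline\vartheta_\tau)|\nabla\overline\vartheta_\tau|^2\le\int_\Omega\hat\varphi(\vartheta^0)+\int_Q\overline r_\tau\varphi(\overline\vartheta_\tau)+K\int_\Sigma\overline\theta_{\flat,\tau}\varphi(\overline\vartheta_\tau).\tag{4.9}$$
The right-hand side is bounded. The choices $\varphi=1$ and $\varphi(s)=1-(1+s)^{-1/5}$ bound $u=(1+\overline\vartheta_\tau)^{2/5}$ in $L^\infty(I;L^{5/2})\cap L^2(I;H^1)$. Since $\int_\Omega u^{11/3}\le\|u\|_6^2\|u\|_{5/2}^{5/3}$, the function $u$ is bounded in $L^{11/3}(Q)$. Hence $\nabla\overline\vartheta_\tau=\frac52u^{3/2}\nabla u$ is bounded in $L^{11/10}(Q)$.

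Equation (4.5d) now bounds the time variation of $\overline\vartheta_\tau$ in $(H^3)^*$. Its time translates by $h$ therefore differ from it by $O(h)$ in $L^1(0,T-h;(H^3)^*)$. Since $W^{1,11/10}\Subset L^1\subset(H^3)^*$, the Aubin–Lions–Simon theorem [16, Theorem 5] gives compactness in $L^1(Q)$. For the traces use $\|u\|_{L^1(\Gamma)}\le\varepsilon\|u\|_{W^{1,11/10}}+C_\varepsilon\|u\|_1$. ∎

The energy equality needs one more estimate. Let $A$ be the operator of the form $\int_\Omega\nabla^2y\,\vdots\,\nabla^2\tilde y$ on $H^2(\Omega)$. Write $u^+=u(\cdot+h)$ and $\delta_hu=u^+-u$.

**Lemma 4.4 (Strain increments).** *If $y\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$ and $\varrho\ddot y+\kappa_0Ay\in L^\infty(I;(H^1)^*)$, then*
$$\int_0^{T-h}\|\delta_h\nabla y\|_4^4\,dt\le Ch\qquad(0<h<T).$$

*Proof.* For $d=2$, Ladyzhenskaya's inequality and interpolation give
$$\|\delta_h\nabla y\|_4^4\le C\|\delta_hy\|\,\|\delta_hy\|_{H^2}^3\le Ch.$$
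The case $d=3$ is proved in Section 5. ∎

**Proposition 4.5 (Chain rule).** *Let $y\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$ satisfy (3.2), where $z\in L^\infty(I;H^1)\cap H^1(I;L^2)\cap L^2(I;L^\infty)$. Then for every $t\in I$,*
$$\Big[\frac\varrho2\|\dot y\|^2+\frac12\mathfrak a(y,y)+\int_\Omega W(\nabla y,z)\Big]_0^t=\int_0^t(W_z,\dot z)+\mathcal L(t).$$

*Proof.* By (3.2) and (4.2), Lemma 4.4 applies and $\ddot y\in L^\infty(I;(H^2)^*)$. Thus $y$ and $\dot y$ are weakly continuous in $H^2$ and $L^2$, with $\dot y(0)=v_0$. Moreover $X=(F,z)=(\nabla y,z)$ belongs to $C(I;L^4)$.

Fix $t>0$, and extend $y,z$ from $[0,t]$ to $\mathbb R$ by their end values. Test the momentum equation on $(0,t)$ by
$$u_h(s)=\frac{y(s+h)-y(s-h)}{2h}.$$
This is admissible by density, since $u_h\in L^\infty(0,t;H^2)\cap W^{1,\infty}(0,t;L^2)$.

*Inertia and loads.* By antisymmetry, $\int_0^t(\dot y,\dot u_h)=0$. By weak continuity, $u_h(0)\rightharpoonup\frac12v_0$ and $u_h(t)\rightharpoonup\frac12\dot y(t)$ in $L^2$. So the inertial term $\varrho[(\dot y,u_h)]_0^t$ tends to $[\frac\varrho2\|\dot y\|^2]_0^t$.

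The function $u_h$ is the derivative of the mean of $y$ over $(s-h,s+h)$, and this mean converges to $y$ uniformly in $H^1$. Also $u_h\to\dot y$ in $L^2$. Hence the load terms tend to $\mathcal L(t)$.

*Elastic terms.* Extending their time integral to $\mathbb R$ changes it by $o(1)$. Indeed, on the two additional intervals of length $h$ the functions $y,X$ are constant in time, and $hu_h$ tends weakly to zero in $H^2$, uniformly in time. After a shift of the time variable, the extended integral is
$$\frac1{2h}\int_{-h}^t\mathfrak a(y+y^+,\delta_hy)+\big(W_F(X)+W_F(X^+),\delta_hF\big)\,ds.$$
The first part equals $\frac12[\mathfrak a(y,y)]_0^t$. For the second part we use the identity
$$\delta_hW(X)=\tfrac12\big(W_F(X)+W_F(X^+)\big):\delta_hF+f_h\cdot\delta_hz+\tfrac12\mathcal E_h,$$
where
$$f_h=\frac12\int_0^1W_z(F,z+\rho\delta_hz)+W_z(F^+,z+\rho\delta_hz)\,d\rho,\qquad\mathcal E_h=\mathcal T(F,F^+,z)-\mathcal T(F^+,F,z^+).$$
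Integrate this identity over $(-h,t)\times\Omega$ and divide by $h$. The left-hand side gives $[\int_\Omega W]_0^t$. The functions $f_h$ are bounded in $L^2$ and converge in measure, hence weakly, to $W_z(X)$. Also $\delta_hz/h\to\dot z$ strongly in $L^2$. It remains to show that $\iint|\mathcal E_h|=o(h)$.

*The remainder.* On $(-h,0)$ and $(t-h,t)$, (4.2) gives $\|\mathcal E_h\|_1\le C\|\delta_hF\|$, which tends to zero uniformly. These intervals contribute $o(h)$.

On $(0,t-h)$ use (4.3). The function $a_h=\|\delta_hy\|_{H^2}+\|\delta_hz\|_{H^1}$ is bounded and tends to zero in $L^2$. Interpolation gives
$$\|\delta_hF\|^2\le Cha_h,\qquad\big\||F|\,\delta_hz\big\|^2\le C\|\delta_hz\|_3^2\le C\|\delta_hz\|\,a_h .$$
Both left-hand sides therefore have time integral $o(h)$. By Hölder's inequality and Lemma 4.4,
$$\iint|\delta_hF|^2\big(|\delta_hF|+|F||\delta_hz|\big)\le Ch^{1/2}\cdot o(h^{1/2})=o(h).$$
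The other terms of (4.3) contribute at most $Ch\int a_h(1+\|z\|_\infty^2+\|z^+\|_\infty^2)$. This is $o(h)$, because the bracket is uniformly integrable in time. ∎

**Proposition 4.6 (Convergence for $\tau\to0$).** *A subsequence of the discrete solutions converges to a weak solution with all the properties in Theorem 3.2. Moreover $\dot z_\tau\to\dot z$ and $\nabla\overline\mu_\tau\to\nabla\mu$ strongly in $L^2(Q)$.*

*Proof.* *Step 1: weak limits.* Choose a subsequence converging weakly* in the spaces given by (4.7). Denote the limits by $y,z,\mu,\xi,\eta$. By the Arzelà–Ascoli theorem, all interpolants of $(y,z)$ converge in $W^{1,4}\times L^4$, uniformly in time. In particular $\Pi\in\mathcal U$, and the initial values are attained.

By Lemma 4.3, we may assume that all interpolants of $\vartheta$ converge in $L^1(Q)$ and almost everywhere, and that $\overline\vartheta_\tau\to\vartheta$ in $L^1(\Sigma)$. Put $\theta=C_{\rm v}^{-1}(\vartheta)$.

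The functions $\overline S_\tau,\overline f_\tau$ are bounded in $L^2(Q)$ and converge in measure. So they converge weakly to $W_F(X),W_z(X)$. By (4.5a), $v_\tau$ is uniformly Lipschitz in $(H^2)^*$, whence $v_\tau(t)\rightharpoonup\dot y(t)$ in $L^2$ for every $t$. Equations (4.5a,c) now give (3.2) and (3.3). Since the graph of a subdifferential is strongly–weakly closed, (4.5b) gives
$$\xi+W_z(X)+\eta=\mu e,\qquad\eta(t)\in\partial\Phi(z(t))\ \text{ a.e.}\tag{4.10}$$
By (3.5), the asserted $L^2$ regularity follows. Elliptic regularity for the Neumann problem gives $\alpha,\phi\in L^2(I;H^2)$, so $z\in L^2(I;L^\infty)$.

*Step 2: energy equality.* We use the convex chain rule [4, Lemme 3.3]: if $z\in H^1(I;L^2)$, $\eta\in L^2(Q)$ and $\eta\in\partial\Phi(z)$ a.e., then $\Phi(z)$ is absolutely continuous on $I$ with derivative $(\eta,\dot z)$. Combine it with Proposition 4.5, with (4.10), and with (3.3) tested by $\mu$ on $(0,t)$. For every $t$ we obtain
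$$E(t)+\int_0^t\!\!\int_\Omega\big(\xi\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu\big)+\int_0^tM(\mu-\mu_\flat,\mu)_\Gamma=E(0)+\mathcal L(t).\tag{4.11}$$

*Step 3: strong convergence.* Compare (4.11) at $t=T$ with (4.6) at $k=k_*$. We have $\mathcal L^{k_*}\to\mathcal L(T)$. The energy and the boundary term are lower semicontinuous along our sequence. Therefore
$$\limsup_{\tau\to0}\int_Q\overline r_\tau\le\int_Q\xi\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu .\tag{4.12}$$
By dominated convergence, $\xi_\tau^*:=\partial_wD(\underline z_\tau,\underline\theta_\tau;\dot z)$ and $\overline{\mathscr M}_\tau\nabla\mu$ converge strongly in $L^2(Q)$. Strong monotonicity gives
$$c\int_Q|\dot z_\tau-\dot z|^2+|\nabla(\overline\mu_\tau-\mu)|^2\le\int_Q(\overline\xi_\tau-\xi_\tau^*)\cdot(\dot z_\tau-\dot z)+\overline{\mathscr M}_\tau\nabla(\overline\mu_\tau-\mu)\cdot\nabla(\overline\mu_\tau-\mu).$$
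Expanding and using (4.12), we see that the right-hand side has nonpositive upper limit. This proves both strong convergences. Hence $\xi=\partial_wD(z,\theta;\dot z)$, which gives (3.1). Also $\overline r_\tau$ and $\min(\overline r_\tau,1/\tau)$ converge to $r$ in $L^1(Q)$.

*Step 4: heat.* The coefficients $\overline{\mathscr B}_\tau$ converge boundedly almost everywhere, and $\nabla\overline\vartheta_\tau\rightharpoonup\nabla\vartheta$ in $L^{11/10}(Q)$. Thus (4.5d) gives (3.4).

Pass to the limit in (4.9) with $\varphi(s)=\min(\max(s-j,0),1)$, and then let $j\to\infty$. This shows that the functions $\vartheta(t)$, for $t$ outside a null set, are uniformly integrable. By (3.4), $\vartheta$ is continuous in $(H^3)^*$ after modification on a null set. It is therefore weakly continuous in $L^1$. Test functions depending only on time now give, for every $t$,
$$\int_\Omega\vartheta(t)=\int_\Omega C_{\rm v}(\theta_0)+\int_0^t\!\!\int_\Omega r+\int_0^t\!\!\int_\Gamma K(\theta_\flat-\theta).$$
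Adding this to (4.11) yields (3.6). ∎

## 5. Strain increments in three dimensions

We prove Lemma 4.4 for $d=3$. Only the linear plate equation is involved. We treat the components separately and rescale so that $\varrho=\kappa_0=1$. The idea is to regard the free plate as the square of the Neumann Laplacian, perturbed by a boundary source.

Let $L=-\Delta$ with Neumann conditions. We use the following two published results.

- **Strichartz estimate** [2, Section 2, the semiclassical theorem with exponents $(4,4)$]. If $n\ge1$ and $\psi_0$ has $L$-spectrum in $[n^2/4,4n^2]$, then
$$\|e^{\pm itL}\psi_0\|_{L^4((0,1/n)\times\Omega)}\le Cn^{1/4}\|\psi_0\|.\tag{5.1}$$
Summing dyadic pieces extends this to spectrum in $[0,n^2]$.
- **Christ–Kiselev lemma** [7]. Suppose that an integral operator in time with continuous operator-valued kernel is bounded from $L^2(J;Y_1)$ to $L^4(J;Y_2)$, where $Y_1,Y_2$ are Banach spaces. Then restricting the kernel to $s<t$ increases the norm by at most an absolute factor.

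Extend $\nu$ smoothly to $\overline\Omega$, as the gradient of the signed distance near $\Gamma$, and write $\partial_\nu=\nu\cdot\nabla$. The operator $A$ is $\Delta^2$ with the natural boundary conditions
$$\partial_\nu^2u=0,\qquad\partial_\nu\Delta u+\operatorname{div}_S\big((\nabla^2u)\nu\big)=0.\tag{5.2}$$
These satisfy the complementing condition. Indeed, on the decaying half-line solutions $(c_1+c_2s)e^{-s}$ they reduce to $c_1-2c_2=c_1+c_2=0$. By elliptic regularity [1], the eigenfunctions are smooth, and their finite linear combinations satisfy
$$\|u\|_{W^{k+4,s}}\le C_{k,s}\big(\|Au\|_{W^{k,s}}+\|u\|_s\big),\qquad k\ge0,\ 1<s<\infty.\tag{5.3}$$

Let $\Lambda=A^{1/2}$. For $\ell=1,2,4,\dots$, let $V_\ell$ be the spectral subspace of $\Lambda$ for $[\ell^2,4\ell^2)$. An *$\ell$-wave* is a function $u=e^{it\Lambda}u_0$ with $u_0\in V_\ell$ and $\|u_0\|\le1$. Every $\ell$-wave equals $\ell^{-2}\dot U$ for another $\ell$-wave $U$.

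The symbol $\lesssim$ hides constants independent of the frequencies. From (5.3), interpolation and the trace inequality,
$$\|\partial_t^j\nabla^ku\|\lesssim\ell^{2j+k},\qquad\|\nabla^ku\|_\Gamma\lesssim\ell^{k+1/2}.\tag{5.4}$$
The same bounds, with $n$ in place of $\ell$, hold for $\psi=e^{\pm itL}\psi_0$ if $\|\psi_0\|\le1$ and $\psi_0$ has $L$-spectrum in $[0,n^2]$.

**Lemma 5.1 (Normal traces).** *For such $u$ and $\psi$,*
$$\int_0^{1/\ell}\|\partial_\nu u\|_\Gamma^2\,dt\lesssim\ell,\qquad\int_0^{1/n}\|\partial_\nu^2\psi\|_\Gamma^2\,dt\lesssim n^3.$$

*Proof.* Treat the real and imaginary parts of $u$ separately, and put $p=\partial_\nu u$. Then $\ddot p+\Delta^2p=[\Delta^2,\partial_\nu]u$ is $O(\ell^4)$ in $L^2$. By (5.2), on $\Gamma$ we have
$$\partial_\nu p=0,\qquad\Delta p=\partial_\nu^2p+\Delta_Sp,\qquad\partial_\nu^2p+2\Delta_Sp=O(|\nabla u|+|\nabla^2u|).$$
Multiply the equation for $p$ by $\partial_\nu p$ and integrate by parts. Using (5.4), we find
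$$\frac12\int_\Gamma\dot p^2+(\partial_\nu^2p)^2-(\Delta_Sp)^2=\frac d{dt}(\dot p,\partial_\nu p)+O(\ell^6).$$
The third boundary relation gives $\int_\Gamma(\partial_\nu^2p)^2-(\Delta_Sp)^2\ge-C\ell^5$. Also $|(\dot p,\partial_\nu p)|\lesssim\ell^5$. Integrating in time yields $\int_0^{1/\ell}\|\partial_\nu\dot u\|_\Gamma^2\lesssim\ell^5$. Applied to $U$, this is the first assertion.

Now put $p=\partial_\nu\psi$. This function vanishes on $\Gamma$ and satisfies $\Delta p=\pm i\dot p+O(n^2)$ in $L^2$. Multiply by $2\partial_\nu\bar p$, integrate by parts and take real parts:
$$\|\partial_\nu p\|_\Gamma^2=\pm\frac d{dt}\operatorname{Re}\int_\Omega ip\,\partial_\nu\bar p+O(n^4).$$
The integral on the right is $O(n^3)$. Integration over $(0,1/n)$ gives the second assertion. ∎

**Proposition 5.2 (Dispersion for the free plate).** *Every $\ell$-wave satisfies $\|\nabla u\|_{L^4(J\times\Omega)}\lesssim\ell^{5/4}$, where $J=(0,1/\ell)$.*

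*Proof.* Let $P_\ell$ be the spectral projection of $L$ for $[0,\ell^2]$. For $n=2\ell,4\ell,\dots$, let $P_n$ be the projection for $(n^2/4,n^2]$. Fix $n\ge\ell$.

A function $\psi$ in the range of $P_n$ satisfies $\partial_\nu\psi=\partial_\nu\Delta\psi=0$ on $\Gamma$. Two integrations by parts give
$$\int_\Omega\nabla^2u:\nabla^2\psi=\int_\Omega u\,L^2\psi+\int_\Gamma\partial_\nu u\,\partial_\nu^2\psi-\int_\Gamma\nabla u\cdot(\nabla\nu)\nabla\psi .$$
Define $\mathcal N\psi=\partial_\nu^2P_n\psi|_\Gamma$. Since $\ddot u+Au=0$, the functions $Z_\pm=P_n\dot u\pm iLP_nu$ solve
$$\dot Z_\pm\mp iLZ_\pm=-\mathcal N^*\partial_\nu u+f_n .$$
Here $f_n$ comes from the last boundary integral. By (5.4),
$$\|f_n\|\lesssim(\ell n)^{3/2},\qquad\|Z_\pm\|\le\|\dot u\|+n\|\nabla u\|\lesssim\ell n.$$

Divide $J$ into $n/\ell$ intervals $J'$ of length $1/n$. The dual of the second bound in Lemma 5.1 gives
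$$\Big\|\int_{J'}e^{\mp isL}\mathcal N^*\partial_\nu u(s)\,ds\Big\|\lesssim n^{3/2}\|\partial_\nu u\|_{L^2(J'\times\Gamma)},$$
and it holds with any boundary function in place of $\partial_\nu u$. Also $\int_{J'}\|f_n\|\lesssim\ell n$. Apply Duhamel's formula, (5.1) and the Christ–Kiselev lemma. For any spectral multiplier with $|\varphi|\le1$ we obtain
$$\|\varphi(L)Z_\pm\|_{L^4(J'\times\Omega)}\lesssim n^{1/4}\big(\ell n+n^{3/2}\|\partial_\nu u\|_{L^2(J'\times\Gamma)}\big).$$
Sum the fourth powers over the intervals, using $\sum x_j^4\le(\sum x_j^2)^2$ and the first bound in Lemma 5.1:
$$\|\varphi(L)Z_\pm\|_{L^4(J\times\Omega)}\lesssim n^{3/2}\ell^{3/4}+n^{7/4}\ell^{1/2}\lesssim n^{7/4}\ell^{1/2}.$$

For $n>\ell$ we have $P_nu=L^{-1}(Z_+-Z_-)/(2i)$, so $\|P_nu\|_{L^4}\lesssim n^{-1/4}\ell^{1/2}$. For $n=\ell$ we have $P_\ell\dot u=(Z_++Z_-)/2$, so $\|P_\ell\dot u\|_{L^4}\lesssim\ell^{9/4}$. Applied to $U$, the latter bound gives $\|P_\ell u\|_{L^4}\lesssim\ell^{1/4}$. Summation over $n$ yields
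$$\|u\|_{L^4(J\times\Omega)}\lesssim\ell^{1/4}.$$
The same bound holds for $\ell^{-4}Au$, which is a bounded multiple of an $\ell$-wave. The claim follows from (5.3) and the interpolation inequality $\|\nabla u\|_4\lesssim\ell\|u\|_4+\ell^{-3}\|u\|_{W^{4,4}}$. ∎

*Proof of Lemma 4.4 for $d=3$.* Let $y_\ell$ and $f_\ell$ be the projections of $y$ and $f=\ddot y+Ay$ onto $V_\ell$. The hypotheses and (5.4) give $\|f_\ell\|\lesssim\ell$. The function $Y=\dot y_\ell+i\Lambda y_\ell$ satisfies
$$\dot Y=i\Lambda Y+f_\ell,\qquad\|Y\|\lesssim1.$$
Apply Duhamel's formula and Proposition 5.2 to $Y$ and to $\ell^2\Lambda^{-1}Y$, on each of $O(\ell)$ intervals of length at most $1/\ell$ covering $I$. Summing fourth powers gives
$$\|\nabla\dot y_\ell\|_{L^4(Q)}\lesssim\ell^{3/2},\qquad\|\nabla y_\ell\|_{L^4(Q)}\lesssim\ell^{-1/2}.$$
The component of $y$ with $\Lambda$-spectrum in $[0,1)$ is Lipschitz in time with values in a finite-dimensional space of smooth functions. Consequently
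$$\|\delta_h\nabla y\|_{L^4((0,T-h)\times\Omega)}\lesssim h+\sum_\ell\min\big(h\ell^{3/2},\ell^{-1/2}\big)\lesssim h^{1/4}.$$
This proves Lemma 4.4 and completes the proof of Theorem 3.2. ∎

## 6. Conclusion

The theorem follows from a discrete energy inequality, a chain rule for the limit, and the comparison of the two. The particular form of the stored energy enters this argument only through (4.1) and Lemma 4.1. If $W_F$ were globally Lipschitz in $F$, the remainder in Proposition 4.5 would be quadratic and Section 5 would be unnecessary. Dispersion is used only to handle the cubic growth of the rock energy in three dimensions.

The proof also needs no Dirichlet condition on the plastic strain, because the dissipation already controls its size. It therefore covers the pure Neumann problem, which is discussed in [14, Section 5] as a possible extension.
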